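\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Spar}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\SN}{\mathfrak S_{q,N}}
\newcommand{\WN}{\mathfrak W_{q,N}}
\newcommand{\Uinf}{[U]_{A^{\mathrm{sc}}_{p',\infty}}}
\DeclareMathOperator{\dist}{dist}
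\title[Two-sided bounds for reducing maximal operators]{Two-sided Fefferman--Stein inequalities for matrix reducing maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every matrix $A_p$ weight $W$, $1<p<\infty$, we determine the norm of the matrix reducing maximal operator on $\ell^q$-sequences of length $N$, up to constants independent of $W$, $q$ and $N$. Put $\Lambda=\min\{q',1+\log N\}$. The norm is comparable to the single-function norm plus the $L^{p'}$ norm of a scalar dual operator that adds the $\lceil\Lambda\rceil$ largest averages at a point. As a consequence, the bound $\Lambda[W]_{A_p}^{1/(p-1)}$ of Cen and Lu~\cite{CL} improves to
\[
 \Lambda[W]_{A_p}^{1/p}+[W]_{A_p}^{1/(p-1)},
\]
which is optimal in $q$, $N$ and $[W]_{A_p}$ simultaneously. We also obtain the optimal mixed $A_p$--$A_\infty$ bound and the corresponding weak-type results. All statements hold for the family of all cubes and on each fixed dyadic grid.
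\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and motivations}
By the theorem of Fefferman and Stein~\cite{FS}, the Hardy--Littlewood maximal operator $M$, applied to each entry of a sequence, is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$. In a weighted space the constant has two sources of growth. It blows up as $q\downarrow1$, and it increases with the $A_p$ characteristic. For scalar weights the optimal power of the characteristic was found by Buckley~\cite{Buckley} for one function, and by Cruz-Uribe, Martell and P\'erez~\cite{CMP} for sequences with fixed $q$. We study how the two sources interact for the matrix reducing maximal operator.

Fix $n,d\in\mathbb N$ and $1<p<\infty$. Throughout, $\G$ is either the family $\mathcal Q$ of bounded open axis-parallel cubes in $\R^n$ or one dyadic grid $\D$. Operators and characteristics refer to $\G$ unless a superscript says otherwise. We write $\av f_Q=\fint_Qf$, and $\|\cdot\|$ is the operator norm of a matrix. A matrix weight is a locally integrable function $W$ whose values are positive definite $d\times d$ matrices. It belongs to $A_p$ if
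\[
 [W]_{A_p}=\sup_{Q\in\G}\fint_Q\Big(\fint_Q\|W(x)^{1/p}W(y)^{-1/p}\|^{p'}dy\Big)^{p/p'}dx<\infty.
\]
The dual weight is $U=W^{-1/(p-1)}$. Its directional Fujii--Wilson characteristic is
\[
 \Uinf=\sup_{|e|=1}\big[|W^{-1/p}e|^{p'}\big]_{A_\infty},\qquad
 [v]_{A_\infty}=\sup_{Q\in\G}\frac1{v(Q)}\int_QM(v\one_Q).
\]
Following Goldberg~\cite{Goldberg}, choose positive definite reducing matrices $V_Q$ with
\begin{equation}\label{eq:reducing}
 \av{|W^{1/p}v|^p}_Q^{1/p}\le|V_Qv|\le c_d\av{|W^{1/p}v|^p}_Q^{1/p},\qquad v\in\C^d,\quad c_d=\sqrt{2d}.
\end{equation}
The reducing maximal operator, a variant of the operator of Christ and Goldberg~\cite{CG,Goldberg}, is
\[
 \tM_Wh(x)=\sup_{x\in Q\in\G}\fint_Q|V_QW(y)^{-1/p}h(y)|\,dy,\qquad h\in L^p(\R^n,\C^d).
\]

Call $(q,N)$ \emph{admissible} if $1\le q\le\infty$, $N\in\mathbb N\cup\{\infty\}$ and $(q,N)\ne(1,\infty)$. For such a pair, let $\SN(W)$ be the least constant $C$ in
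\[
 \big\|\,\|(\tM_Wh_j)_j\|_{\ell^q_N}\big\|_{L^p}\le C\big\|\,\|(|h_j|)_j\|_{\ell^q_N}\big\|_{L^p}.
\]
Let $\WN(W)$ be the least constant when $L^p$ on the left is replaced by $L^{p,\infty}$. Put
\[
 \Lambda=\Lambda(q,N)=\min\{q',1+\log N\}\in[1,\infty).
\]

For one function, Isralowitz, Kwon and Pott~\cite{IKP} found the sharp power $[W]_{A_p}^{1/(p-1)}$, and a mixed bound follows from the work of Kakaroumpas and Nieraeth~\cite{KN}. Sequences appear in the study of biparameter singular integrals by Domelevo, Kakaroumpas, Petermichl and Soler i Gibert~\cite{DKPS}, who treated $q=2$ and $p\le2$ on a grid. Kakaroumpas and Soler i Gibert~\cite{KS} covered all $1<p,q<\infty$ with a larger power of the characteristic. The best estimate known to us is that of Cen and Lu~\cite[Theorems~1.1 and~1.2, Corollaries~1.5 and~1.6]{CL}:
\begin{equation}\label{eq:CL}
 \SN(W)\lesssim_{n,d,p}\Lambda\,[W]_{A_p}^{1/p}\Uinf^{1/p}\lesssim_{n,d,p}\Lambda\,[W]_{A_p}^{1/(p-1)}.
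\end{equation}
They also proved that the powers of the characteristics are optimal for fixed $q$, and that the factor $\Lambda$ is optimal for the identity weight.

\subsection{The problem and the main results}
The two optimality statements for \eqref{eq:CL} use separate examples. This leads us to the following problem.

\begin{problem}\label{prob}
Find the order of $\SN(W)$ with constants independent of $W$, $q$ and $N$. In particular, is the product in \eqref{eq:CL} attained when $\Lambda$ and $[W]_{A_p}$ are both large?
\end{problem}

The answer involves one further operator, which acts on a single scalar function. Set $K_Q(y)=\|V_QW(y)^{-1/p}\|$. For $m\in\mathbb N$ define
\begin{equation}\label{eq:K}
 \K_mg(y)=\sup\sum_{i=1}^mK_{Q_i}(y)\av{|g|}_{Q_i},
\end{equation}
where the supremum is over cubes $Q_1,\dots,Q_m\in\G$ that contain $y$ and whose side lengths satisfy $\ell(Q_{i+1})\le\ell(Q_i)/2$. On a grid these are just $m$ distinct cubes containing $y$. Each summand is the adjoint of an averaging operator $u\mapsto\one_Q\av{K_Qu}_Q$, applied to $|g|$. The restricted-type norm of $\K_m$ is
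\[
 \mathfrak R_m(W)=\sup_{0<|E|<\infty}|E|^{-1/p'}\|\K_m\one_E\|_{p'}.
\]

\begin{theorem}[The norm for every weight]\label{th:formula}
Let $W\in A_p$, let $(q,N)$ be admissible, and put $m=\lceil\Lambda\rceil$. Then
\begin{align}
 \SN(W)&\eqsim_{n,d,p}\|\tM_W\|_{L^p\to L^p}+\|\K_m\|_{L^{p'}\to L^{p'}},\label{eq:strong}\\
 \WN(W)&\eqsim_{n,d,p}\mathfrak R_m(W).\label{eq:weak}
\end{align}
\end{theorem}

In particular, for each weight, both norms depend on $(q,N)$ only through $\Lambda$, up to constants. Estimating $\K_m$ turns the product in \eqref{eq:CL} into a sum.

\begin{theorem}[Additive bounds]\label{th:additive}
Let $W\in A_p$ and let $(q,N)$ be admissible. With constants depending only on $n,d,p$,
\begin{equation}\label{eq:additive}
 \|\tM_W\|_{L^p\to L^p}+\Lambda\lesssim\SN(W)\lesssim\|\tM_W\|_{L^p\to L^p}+\Lambda[W]_{A_p}^{1/p}.
\end{equation}
Consequently,
\begin{equation}\label{eq:mixed}
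 \SN(W)\lesssim[W]_{A_p}^{1/p}\Big(\Lambda+\Uinf^{1/p}\Big)\lesssim\Lambda[W]_{A_p}^{1/p}+[W]_{A_p}^{1/(p-1)}.
\end{equation}
Moreover, $\Lambda\lesssim\WN(W)\lesssim\Lambda[W]_{A_p}^{1/p}$.
\end{theorem}

These bounds are optimal in all the parameters at once.

\begin{theorem}[Optimal joint growth]\label{th:law}
There is $s_0=s_0(p)\ge1$ such that, for all admissible $(q,N)$, all $t\ge1$ and all $s\ge s_0$,
\begin{align}
 \sup_{[W]_{A_p}\le t}\SN(W)&\eqsim_{n,d,p}\Lambda t^{1/p}+t^{1/(p-1)},\label{eq:law}\\
 \sup_{[W]_{A_p}\le t,\ \Uinf\le s}\SN(W)&\eqsim_{n,d,p}t^{1/p}\Big(\Lambda+\min\{s,t^{1/(p-1)}\}^{1/p}\Big),\label{eq:mixedlaw}\\
 \sup_{[W]_{A_p}\le t}\WN(W)&\eqsim_{n,d,p}\Lambda t^{1/p}.\label{eq:weaklaw}
\end{align}
\end{theorem}

So the question in Problem~\ref{prob} has a negative answer. The pure bound in \eqref{eq:CL} exceeds the true worst case by a factor of order $\min\{\Lambda,t^{1/(p(p-1))}\}$. For $p=2$, for example, $q't$ is replaced by $q'\sqrt t+t$, and one can add $e^{\sqrt t}$ maximal functions in $\ell^1$ at the worst-case cost of a single one. Some lower restriction on $s$ is needed in \eqref{eq:mixedlaw}: for $d=1$, the condition with $s=1$ forces the weight to be constant on each cube of $\G$.

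Theorem~\ref{th:law} shows that the upper bound in \eqref{eq:additive} is attained. Remark~\ref{rem:step} gives weights of arbitrarily large characteristic that attain the lower bound. Hence neither side of \eqref{eq:additive} can replace \eqref{eq:strong}. We do not optimize the dependence on $n,d,p$, and we do not reduce the two operator norms in \eqref{eq:strong} to testing constants.

The proof of \eqref{eq:CL} uses sparse domination, as do the scalar and lattice results in~\cite{CDO,HL}, and it pays the factor $q'$ on every sparse cube. We instead use a separate disjoint decomposition for each coordinate and each relative height. The factor $q'$ then appears only once, in a term governed by $\K_m$. For the converse we choose $N$ sparse families at random, as in a random coding argument, and assign to each point the family that suits it best.

Several ingredients have precedents. The stopping rule for the reducing matrices is the one in~\cite[Proposition~2.6]{CL}, and principal cubes are classical. The use of an Auerbach basis to majorize a finite-dimensional family of functions is familiar from sampling methods for regression~\cite{DDHKM}. For the identity weight, our bilinear estimate \eqref{eq:bilinear} is a relative of P\'erez's weighted weak-type inequality for the vector-valued maximal function~\cite{Perez}. Finally, \eqref{eq:strong} is in the spirit of the qualitative principle that the Fefferman--Stein inequality on a function space corresponds to boundedness of $M$ on the space and on its associate; see Sawano, Izuki and Noi~\cite{SIN} and the references there.

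\subsection{Organization}
Section~\ref{sec:main} lists the auxiliary results and derives the three theorems from them. Their proofs occupy Section~\ref{sec:aux}.

\subsection{Notation}
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item \textbf{Constants.} Implicit constants depend at most on $n,d,p$. They do not depend on the grid or on the choice in \eqref{eq:reducing}. Unmarked logarithms are natural, and $e_1,\dots,e_d$ is the standard basis of $\C^d$.
\item \textbf{The scalar operator.} We put
\[
 Tu=\sup_{Q\in\G}\one_Q\av{K_Q|u|}_Q,\qquad A_W=\sup_{Q\in\G}\av{K_Q^{p'}}_Q^{1/p'}.
\]
\item \textbf{Measurability.} On a grid all suprema are countable. For $\G=\mathcal Q$ the functions $\tM_Wh$ and $Tu$ are lower semicontinuous, and $\K_mg(y)$ is a lower semicontinuous function of the pair $(y,W(y)^{-1/p})$.
\item \textbf{Forests.} A forest is a finite set $\T\subset\D$ which contains, together with any two nested cubes, all dyadic cubes between them. Its maximal cubes are its roots. The grid is an increasing union of forests. The operator $T^\T$ uses only cubes of $\T$, and $\K_m^\T$ is the largest sum \eqref{eq:K} over at most $m$ distinct cubes of $\T$ containing $y$. If $\mathcal P\subseteq\T$ contains the roots and $P\in\mathcal P$, then $\T_P$ is the set of $R\in\T$ whose smallest ancestor in $\mathcal P$ is $P$. Here a cube counts as its own ancestor.
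\item \textbf{Sparse families.} A family of cubes is sparse if its members $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$.
\item \textbf{Standard inequalities.} The dyadic maximal operator $M^\D$ has weak $(1,1)$ norm at most $1$ and $L^{p'}$ norm at most $p$. For $G\ge0$,
\begin{equation}\label{eq:Kolm}
 \|G\|_{p,\infty}\le\sup_{0<|E|<\infty}|E|^{-1/p'}\int_EG\le p'\|G\|_{p,\infty}.
\end{equation}
\end{itemize}

\section{Proofs of the main results}\label{sec:main}
\subsection{The auxiliary lemmas}
In this subsection $W\in A_p$. The first lemma collects the facts that we quote.

\begin{lemma}[Known estimates]\label{lem:known}
The function $\|W^{-1/p}\|$ belongs to $L^{p'}_{\mathrm{loc}}$. Moreover,
\begin{gather*}
 A_W\eqsim[W]_{A_p}^{1/p},\qquad \Uinf\lesssim[W]_{A_p}^{1/(p-1)},\\
 \|\tM_W\|_{L^p\to L^p}\lesssim[W]_{A_p}^{1/p}\Uinf^{1/p}.
\end{gather*}
\end{lemma}

The first three assertions are standard; in this form they are~\cite[Lemmas~2.1, 2.3 and~2.4]{CL}. The last is the single-function case of \eqref{eq:CL}, which for all cubes goes back to~\cite{IKP,KN}. Theorem~\ref{th:formula} uses only the local integrability.

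\begin{lemma}[Reduction to scalar functions and grids]\label{lem:reduce}
We have $\tM_Wh\le T|h|$ and $Tu\le\sum_{k=1}^d\tM_W(ue_k)$. If $\G=\mathcal Q$, there are $3^n$ dyadic grids $\D^\alpha$ such that, almost everywhere and uniformly in $m$,
\[
 Tu\eqsim\max_\alpha T^{\D^\alpha}u,\qquad \K_mg\eqsim\max_\alpha\K_m^{\D^\alpha}g.
\]
\end{lemma}

\begin{lemma}[Stopping cubes for the reducing matrices]\label{lem:stop}
Let $\T$ be a forest and let $g\ge0$ be locally integrable. There is a sparse family $\Spar\subseteq\T$, containing the roots, such that for $P\in\Spar$ and $R\in\T_P$,
\[
 \av g_RV_R=Y_R\,\av g_PV_P\quad\text{with a matrix $Y_R$ satisfying}\quad\|Y_R\|\le\Gamma_1:=16dc_d.
\]
\end{lemma}

\begin{lemma}[Size of the dual operator]\label{lem:size}
We have
\begin{equation}\label{eq:size}
 A_W\le\mathfrak R_1(W)\le\|\K_1\|_{L^{p'}\to L^{p'}}\lesssim A_W\le\|T\|_{L^p\to L^{p,\infty}}.
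\end{equation}
For $k,m\in\mathbb N$ and $g\in L^{p'}$, almost everywhere,
\begin{equation}\label{eq:subadd}
 m|g|\le\K_mg\le\lceil m/k\rceil\,\K_kg.
\end{equation}
\end{lemma}

\begin{lemma}[One majorant for all kernels]\label{lem:majorant}
Let $P\in\G$ and let $0\le F\in L^p$ be nonzero on a subset of $P$ of positive measure. There is a function $\kappa_P\ge0$ with $\av{\kappa_PF}_P=d$ such that
\begin{equation}\label{eq:majorant}
 \int_PK_Ru\le\av{\kappa_Pu}_P\int_PK_RF\qquad\text{for all }R\in\G\text{ and all }0\le u\in L^p.
\end{equation}
\end{lemma}

\begin{proposition}[The bilinear upper estimate]\label{prop:upper}
Let $\T$ be a forest and $1<q<\infty$, and let $m\in\mathbb N$ satisfy $m\ge1/(q-1)$. Let $u_1,\dots,u_N\in L^p$, with $N<\infty$, and $g\in L^{p'}$ be nonnegative. Put $F=\|(u_j)_j\|_{\ell^q}$ and $\Gamma=4^nc_d$. Then
\begin{equation}\label{eq:bilinear}
 \int g\,\|(T^\T u_j)_j\|_{\ell^q}\le8d\int g\,T^\T F+2\log\Gamma\int F\,\K_m^\T g.
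\end{equation}
\end{proposition}

\begin{lemma}[Short lists of sparse families]\label{lem:list}
There is an integer $C_1=C_1(n,d)\ge2$ with the following property. In the setting of Lemma~\ref{lem:stop}, write $x_R=\av g_RK_R\one_R$. For each $P\in\Spar$ and $r\in\mathbb N$ there is a list of at most $C_1^r$ sparse subfamilies of $\T_P$ such that, whenever $R_1,\dots,R_r\in\T_P$ are distinct and contain a point $y$, some family $\mathcal R$ in the list satisfies
\begin{equation}\label{eq:list}
 \sum_{i=1}^rx_{R_i}(y)\le2\sum_{R\in\mathcal R}x_R(y)+4x_P(y).
\end{equation}
\end{lemma}

\begin{proposition}[The bilinear lower estimate]\label{prop:lower}
Let $\T$ be a forest, $m\in\mathbb N$ and $N=(2C_1)^m$. For nonnegative $F\in L^p$ and $g\in L^{p'}$ there is a measurable partition $D_1,\dots,D_N$ of $\R^n$ such that
\begin{equation}\label{eq:converse}
 \int F\,\K_m^\T g\le96\int M^\D g\,\sum_{j=1}^NT^\T(F\one_{D_j}).
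\end{equation}
\end{proposition}

\begin{lemma}[Two families of scalar weights]\label{lem:weights}
Let $\phi(z)=\dist(z,\mathbb Z)$ and $0<\gamma,\varepsilon\le1$. Put
\[
 v(x)=\phi(x_1)^{\gamma-1},\qquad w(x)=|x_1|^{(p-1)(1-\varepsilon)}\phi(\log_2|x_1|)^{\gamma-1},\qquad\sigma=w^{-1/(p-1)}.
\]
There is $s_0=s_0(p)\ge1$ such that the characteristics over all cubes satisfy
\[
 [v]_{A_p}\le\frac{s_0}\gamma,\quad[v^{-1/(p-1)}]_{A_\infty}\le s_0,\quad
 [w]_{A_p}\le\frac{s_0}{\gamma\varepsilon^{p-1}},\quad[\sigma]_{A_\infty}\le\frac{s_0}\varepsilon.
\]
If $Q$ has integer side length, then $\av v_Q\ge1/\gamma$. If the first side of a cube $R$ is $[0,L)$, then
\begin{equation}\label{eq:waverages}
 \av w_R\gtrsim\gamma^{-1}L^{(p-1)(1-\varepsilon)},\qquad\av\sigma_R\gtrsim\varepsilon^{-1}L^{\varepsilon-1}.
\end{equation}
\end{lemma}

\subsection{The upper estimates}
By Lemma~\ref{lem:reduce}, replacing $\tM_W$ by $T$ changes each norm in Theorem~\ref{th:formula} by a bounded factor. Also, each quantity in that theorem for $\G=\mathcal Q$ is comparable to its maximum over the grids $\D^\alpha$. In this subsection and the next we may therefore take $\G=\D$ and work with $T$ on nonnegative functions.

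\begin{proof}[Proof of Theorem~\ref{th:formula}, upper bounds]
Let $(u_j)_j$ be a nonnegative sequence of length $N$ with $F=\|(u_j)_j\|_{\ell^q}\in L^p$. We claim that
\begin{equation}\label{eq:allq}
 \int g\,\|(Tu_j)_j\|_{\ell^q}\lesssim\int g\,TF+\int F\,\K_mg,\qquad0\le g\in L^{p'}.
\end{equation}
For $q=\infty$ this follows from $Tu_j\le TF$. If $1<q<\infty$ and $1/(q-1)\le\Lambda$, it follows from Proposition~\ref{prop:upper} and monotone convergence in the forest and in the length of the sequence.

In the remaining case $q'>\Lambda$. Thus $N<\infty$, $\Lambda=1+\log N$ and $q<q_0:=1+1/\Lambda$. Since $N^{1-1/q_0}\le e$,
\[
 \|(Tu_j)_j\|_{\ell^q}\le e\,\|(Tu_j)_j\|_{\ell^{q_0}},\qquad\|(u_j)_j\|_{\ell^{q_0}}\le F.
\]
The previous case, with exponent $q_0$, now gives \eqref{eq:allq}.

H\"older's inequality and duality turn \eqref{eq:allq} into the upper bound in \eqref{eq:strong}. For \eqref{eq:weak}, take $g=\one_E$. H\"older's inequality on each cube gives $TF\le A_W(M^\D F^p)^{1/p}$, so $\|TF\|_{p,\infty}\le A_W\|F\|_p$. By \eqref{eq:Kolm}, the right side of \eqref{eq:allq} is at most
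\[
 \big(p'A_W+\mathfrak R_m(W)\big)|E|^{1/p'}\|F\|_p.
\]
Since $A_W\le\mathfrak R_1(W)\le\mathfrak R_m(W)$, a second use of \eqref{eq:Kolm} finishes the proof.
\end{proof}

\subsection{The lower estimates}
\begin{proof}[Proof of Theorem~\ref{th:formula}, lower bounds]
Sequences with one nonzero entry give $\|\tM_W\|_{L^p\to L^p}\le\SN(W)$. It remains to bound $\K_m$. Put
\[
 k=\Big\lfloor\frac{\Lambda-1}{\log(2C_1)}\Big\rfloor,\qquad\text{so that}\qquad m\lesssim\max\{k,1\}.
\]
If $k=0$, Lemma~\ref{lem:size} gives
\[
 \mathfrak R_m(W)\le\|\K_m\|_{L^{p'}\to L^{p'}}\lesssim A_W\lesssim\WN(W)\le\SN(W).
\]

Suppose that $k\ge1$. By \eqref{eq:subadd} it suffices to bound $\K_k$. The integer $N_0=(2C_1)^k$ satisfies $N_0\le e^{\Lambda-1}\le N$ and $N_0^{1/q'}\le e$. Fix a forest $\T$ and nonnegative $F\in L^p$, $g\in L^{p'}$. Take the partition $D_1,\dots,D_{N_0}$ from Proposition~\ref{prop:lower}, and set $u_j=F\one_{D_j}$ and $G=\|(Tu_j)_j\|_{\ell^q}$. Then $\|(u_j)_j\|_{\ell^q}=F$ and $\sum_jTu_j\le eG$. Hence
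\begin{equation}\label{eq:pairing}
 \int F\,\K_k^\T g\le96e\int G\,M^\D g.
\end{equation}
The right side is $\lesssim\SN(W)\|F\|_p\|g\|_{p'}$. Taking the supremum over $F$ and exhausting the grid gives $\|\K_k\|_{L^{p'}\to L^{p'}}\lesssim\SN(W)$.

For $g=\one_E$, the weak $(1,1)$ inequality and \eqref{eq:Kolm} give
\begin{align*}
 \int G\,M^\D\one_E&=\int_0^1\int_{\{M^\D\one_E>\lambda\}}G\,dx\,d\lambda
 \le p'\|G\|_{p,\infty}\int_0^1\Big(\frac{|E|}\lambda\Big)^{1/p'}d\lambda\\
 &\lesssim\WN(W)\|F\|_p|E|^{1/p'}.
\end{align*}
Inserting this in \eqref{eq:pairing} gives $\mathfrak R_k(W)\lesssim\WN(W)$ in the same way.
\end{proof}

\subsection{The additive bounds}
\begin{proof}[Proof of Theorem~\ref{th:additive}]
By Lemmas~\ref{lem:size} and~\ref{lem:known},
\[
 m\le\mathfrak R_m(W)\le\|\K_m\|_{L^{p'}\to L^{p'}}\le m\|\K_1\|_{L^{p'}\to L^{p'}}\lesssim m[W]_{A_p}^{1/p}.
\]
Since $\Lambda\le m\le2\Lambda$, Theorem~\ref{th:formula} yields \eqref{eq:additive} and the weak-type bounds. Then \eqref{eq:mixed} follows from Lemma~\ref{lem:known} and the identity $\frac1p+\frac1{p(p-1)}=\frac1{p-1}$.
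\end{proof}

\begin{remark}\label{rem:step}
Let $\G=\D$, $Q_0\in\D$, $t\ge1$ and $W=(1+(t-1)\one_{Q_0})I_d$. Testing on the parent of $Q_0$ gives $[W]_{A_p}\eqsim t$. On the ancestor $k$ generations above $Q_0$, the kernel is at most $c_d(1+(2^{-kn}t)^{1/p})$. For every other cube $Q$, we have $K_Q\le c_d$ on $Q$. Therefore $Tu\lesssim t^{1/p}M^\D u$ and $\K_mg\lesssim(m+t^{1/p})M^\D g$. Together with \eqref{eq:size}, this gives
\[
 \SN(W)\eqsim\Lambda+t^{1/p}\eqsim\Lambda+\|\tM_W\|_{L^p\to L^p}.
\]
\end{remark}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem~\ref{th:law}]
The upper bounds follow from Theorem~\ref{th:additive} and Lemma~\ref{lem:known}. Take $s_0$ from Lemma~\ref{lem:weights}. If $t<s_0$, the identity weight gives all the lower bounds by Theorem~\ref{th:additive}. Assume that $t\ge s_0$.

After a translation, we may suppose that $\D$ contains $[0,1)^n$. For $\G=\mathcal Q$ we use the interiors of the standard dyadic cubes. Dyadic characteristics are at most those over all cubes, so Lemma~\ref{lem:weights} applies in both cases. For a scalar multiple of $I_d$, the two matrix characteristics equal the scalar ones.

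\emph{The term $\Lambda t^{1/p}$.} Take $W=vI_d$ with $\gamma=s_0/t$. Then $[W]_{A_p}\le t$ and $\Uinf\le s_0\le s$. Let $Q_0$ be a dyadic cube of side $2^m$. Almost every $y\in Q_0$ lies in $m$ subcubes of $Q_0$ with sides $2,4,\dots,2^m$. By \eqref{eq:reducing},
\[
 \K_m\one_{Q_0}(y)\ge m\gamma^{-1/p}v(y)^{-1/p}.
\]
We have $v\le4$ on the half of $Q_0$ where $\phi(y_1)\ge1/4$. Thus $\mathfrak R_m(W)\gtrsim mt^{1/p}$, and Theorem~\ref{th:formula} gives $\SN(W)\ge\WN(W)\gtrsim\Lambda t^{1/p}$. This proves \eqref{eq:weaklaw}.

\emph{The second term.} Take $W=wI_d$ with
\[
 \frac1\varepsilon=\min\Big\{\frac s{s_0},\Big(\frac t{s_0}\Big)^{1/(p-1)}\Big\}\ge1,\qquad\gamma=\frac{s_0}{t\varepsilon^{p-1}}\le1.
\]
Then $[W]_{A_p}\le t$ and $\Uinf\le s$. Let $h=\sigma^{1/p}\one_{[0,1)^n}e_1$, so that $|W^{-1/p}h|=\sigma$ on the unit cube. For $x$ in that cube with $x_1>0$, let $R\ni x$ be the dyadic cube whose side length $L$ satisfies $L/2\le x_1<L$. Its first side is $[0,L)$. By \eqref{eq:waverages} and $\sigma(x)\le x_1^{\varepsilon-1}$, for almost every such $x$,
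\[
 \tM_Wh(x)\ge\av w_R^{1/p}\av\sigma_R\gtrsim\gamma^{-1/p}\varepsilon^{-1}L^{(\varepsilon-1)/p}\gtrsim\gamma^{-1/p}\varepsilon^{-1}|h(x)|.
\]
Consequently
\[
 \SN(W)\gtrsim\gamma^{-1/p}\varepsilon^{-1}=\Big(\frac t{s_0\varepsilon}\Big)^{1/p}\gtrsim t^{1/p}\min\{s,t^{1/(p-1)}\}^{1/p}.
\]
The two families prove \eqref{eq:mixedlaw}. Taking $s$ large gives \eqref{eq:law}.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{The reductions and the dual operator}
For cubes $Q\subseteq R$, \eqref{eq:reducing} gives $|V_Qv|\le c_d(|R|/|Q|)^{1/p}|V_Rv|$. Hence
\begin{equation}\label{eq:nested}
 K_Q\le c_d(|R|/|Q|)^{1/p}K_R.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The first two inequalities follow from $|Bz|\le\|B\||z|$ and $\|B\|\le\sum_k|Be_k|$. For the rest, use the usual shifted grids
\[
 \D^\alpha=\{2^{-k}(a+(-1)^k\alpha+[0,1)^n):k\in\mathbb Z,\ a\in\mathbb Z^n\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}^n,
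\]
and give each grid cube the reducing matrix of its interior. Off the boundaries of the grid cubes, the dyadic operators are at most the full ones.

Conversely, every $Q\in\mathcal Q$ lies in a cube $R$ of one of these grids with $3\ell(Q)<\ell(R)\le6\ell(Q)$. By \eqref{eq:nested}, replacing $Q$ by $R$ costs a bounded factor in $\av{K_Q|u|}_Q$ and in $K_Q\av{|g|}_Q$. For cubes $Q_i$ as in \eqref{eq:K}, the corresponding $R_i$ are distinct, because
\[
 \ell(R_{i+1})\le6\ell(Q_{i+1})\le3\ell(Q_i)<\ell(R_i).
\]
Sorting the $R_i$ by grid gives $\K_mg\lesssim\sum_\alpha\K_m^{\D^\alpha}g$. The same replacement gives the bound for $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
For $P\in\T$ let $\Phi_P=\|W^{1/p}V_P^{-1}\|^p$. By \eqref{eq:reducing}, each column of $W^{1/p}V_P^{-1}$ has $L^p$ average at most $1$ on $P$. Thus $\av{\Phi_P}_P\le d^p$. Starting from the roots, select below each selected cube $P$ the maximal $R\in\T$ for which
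\[
 \av{\Phi_P}_R>4d^p\qquad\text{or}\qquad\av g_R>4\av g_P.
\]
Each condition accounts for measure at most $|P|/4$, so the resulting family $\Spar$ is sparse. A cube $R\in\T_P$ satisfies neither condition. By \eqref{eq:reducing},
\[
 \|V_RV_P^{-1}\|\le c_d\av{\Phi_P}_R^{1/p}\le4dc_d.
\]
Take $Y_R=\av g_R\av g_P^{-1}V_RV_P^{-1}$, or $Y_R=0$ if $\av g_P=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
The inequality $\K_1\one_Q\ge K_Q\one_Q$ gives the first bound in \eqref{eq:size}, and the second is immediate. Testing $T$ on $K_Q^{p'-1}\one_Q$ gives the last. For the third, Lemma~\ref{lem:reduce} and monotone convergence reduce us to a forest. For $g\ge0$, Lemma~\ref{lem:stop} gives $\K_1^\T g\le\Gamma_1\max_{P\in\Spar}\av g_PK_P\one_P$. By sparseness,
\[
 \|\K_1^\T g\|_{p'}^{p'}\le(\Gamma_1A_W)^{p'}\sum_{P\in\Spar}|P|\av g_P^{p'}\le2(\Gamma_1A_W)^{p'}\|M^\D g\|_{p'}^{p'}\le2(p\Gamma_1A_W\|g\|_{p'})^{p'}.
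\]

The upper bound in \eqref{eq:subadd} follows by splitting the $m$ cubes into groups of at most $k$. For the lower bound, let $y$ be a Lebesgue point of $|g|$ and of $W^{1/p}$. As $Q\ni y$ shrinks, $\av{|g|}_Q\to|g(y)|$, and
\[
 K_Q(y)\ge|\av{W^{1/p}}_QW(y)^{-1/p}e_1|\longrightarrow1.
\]
Now take $m$ arbitrarily small cubes in \eqref{eq:K}.
\end{proof}

\subsection{The common majorant and the upper estimate}
\begin{proof}[Proof of Lemma~\ref{lem:majorant}]
The function $\Theta(z)=\av{|W^{-1/p}z|F}_P$ is a norm on $\C^d$. Choose $z_1,\dots,z_d$ on its unit sphere so that $|\det(z_1,\dots,z_d)|$ is maximal. By Cramer's rule, every $z$ can be written as $\sum_i\lambda_iz_i$ with $|\lambda_i|\le\Theta(z)$. Put $\kappa_P=\sum_i|W^{-1/p}z_i|$. Then $\av{\kappa_PF}_P=d$ and $|W^{-1/p}z|\le\Theta(z)\kappa_P$ for all $z$.

Both $V_R$ and $W^{-1/p}$ are Hermitian, so $K_R=\sup_{|z|=1}|W^{-1/p}V_Rz|$. Therefore
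\[
 K_R\le\kappa_P\sup_{|z|=1}\Theta(V_Rz)\le\kappa_P\av{K_RF}_P.
\]
Multiply by $u$ and integrate over $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{Step 1: principal cubes.}
Discard the roots on which $F$ vanishes almost everywhere, together with their descendants. Write $a_R=\av{K_RF}_R$. Let $\mathcal P$ be obtained from the remaining roots by selecting, below each selected $P$, the maximal $R\in\T$ with $a_R>2a_P$. The sets $\T_P$ in this proof refer to $\mathcal P$. With $b_P=2a_P>0$, we have
\begin{equation}\label{eq:principal}
 a_R\le b_P\quad(R\in\T_P),\qquad\sum_{P\in\mathcal P}b_P\one_P\le4T^\T F.
\end{equation}
The second inequality holds because $a_P$ more than doubles along a chain of principal cubes. Define
\[
 X_{P,j}=\max_{R\in\T_P}\one_R\av{K_Ru_j}_R,\qquad\pi_{P,j}=\av{\kappa_Pu_j}_P,
\]
with $\kappa_P$ from Lemma~\ref{lem:majorant}. Minkowski's inequality gives
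\[
 \|(T^\T u_j)_j\|_{\ell^q}\le\sum_P\|(X_{P,j})_j\|_{\ell^q},\qquad\|(\pi_{P,j})_j\|_{\ell^q}\le\av{\kappa_PF}_P=d.
\]

\emph{Step 2: removal of the low heights.}
Put $\lambda=2db_P$. Since $\sum_j(2\pi_{P,j}b_P)^q\le\lambda^q$,
\[
 \sum_jX_{P,j}^q\le\lambda^q+b_P^q\sum_j\int_{2\pi_{P,j}}^\infty q\rho^{q-1}\one_{\{X_{P,j}>\rho b_P\}}\,d\rho.
\]
Young's inequality $\xi\le\lambda/q'+\lambda^{1-q}\xi^q/q$ then gives
\[
 \|(X_{P,j})_j\|_{\ell^q}\le2db_P\one_P+(2d)^{1-q}b_P\sum_j\int_{2\pi_{P,j}}^\infty\rho^{q-1}\one_{\{X_{P,j}>\rho b_P\}}\,d\rho.
\]
By \eqref{eq:principal}, the first terms contribute at most $8d\int g\,T^\T F$. It remains to estimate
\[
 I=(2d)^{1-q}\sum_j\int_0^\infty\rho^{q-1}\sum_{P\in\mathcal L(j,\rho)}b_P\int_{\{X_{P,j}>\rho b_P\}}g\,dx\,d\rho,
\]
where $\mathcal L(j,\rho)=\{P\in\mathcal P:2\pi_{P,j}<\rho\}$.

\emph{Step 3: disjoint sets for each coordinate and height.}
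Fix $j$ and $\rho$, and write $\mathcal L=\mathcal L(j,\rho)$. The sets
\[
 E_P=P\setminus\bigcup\{P'\in\mathcal L:P'\subsetneq P\},\qquad P\in\mathcal L,
\]
are pairwise disjoint. For $P\in\mathcal L$, let $\mathcal H_P$ consist of the maximal $R\in\T_P$ with $\av{K_Ru_j}_R>\rho b_P$. These cubes partition $\{X_{P,j}>\rho b_P\}$. For $R\in\mathcal H_P$ put
\[
 G_{R,j,\rho}=R\cap E_P\cap\{2u_j>\rho F\}.
\]
For all other $R\in\T$, let $G_{R,j,\rho}$ be empty. For fixed $j$ and $\rho$, these sets are pairwise disjoint.

Let $R\in\mathcal H_P$. Since $R\in\T_P$, every principal cube $P'\subsetneq P$ that meets $R$ is contained in $R$. Hence $R\setminus E_P$ is a disjoint union of cubes $P'\in\mathcal L$. On each of them, \eqref{eq:majorant} gives
\[
 \int_{P'}K_Ru_j\le\pi_{P',j}\int_{P'}K_RF\le\frac\rho2\int_{P'}K_RF.
\]
On the rest of $R\setminus G_{R,j,\rho}$ we have $u_j\le\rho F/2$ pointwise. Using \eqref{eq:principal},
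\[
 \int_{R\setminus G_{R,j,\rho}}K_Ru_j\le\frac\rho2\int_RK_RF\le\frac\rho2b_P|R|\le\frac12\int_RK_Ru_j.
\]
It follows that $\rho b_P|R|\le\int_RK_Ru_j\le2\int_{G_{R,j,\rho}}K_Ru_j$. Multiply by $\av g_R$, sum over $R$, and apply Tonelli's theorem. We obtain
\begin{equation}\label{eq:I}
 I\le2(2d)^{1-q}\sum_j\int u_j(y)\sum_{R\in\T}\av g_RK_R(y)\,\omega_{R,j}(y)\,dy,
\end{equation}
where
\[
 \omega_{R,j}(y)=\int_0^\infty\rho^{q-2}\one_{G_{R,j,\rho}}(y)\,d\rho.
\]

\emph{Step 4: the coefficients $\omega_{R,j}$.}
Fix $y$ with $F(y)>0$, and let $\theta_j=u_j(y)/F(y)$. Only cubes containing $y$ and heights $\rho<2\theta_j$ contribute. By disjointness,
\begin{equation}\label{eq:total}
 \sum_R\omega_{R,j}(y)\le\int_0^{2\theta_j}\rho^{q-2}\,d\rho=\frac{(2\theta_j)^{q-1}}{q-1}\le m(2\theta_j)^{q-1}\log\Gamma.
\end{equation}

Next, each cube is used only for a bounded range of $\log\rho$. Suppose that $R\in\mathcal H_P$ for the pair $(j,\rho)$. By \eqref{eq:majorant}, $\av{K_Pu_j}_P\le\pi_{P,j}a_P<\rho b_P$, so $R\ne P$. The dyadic parent $\widehat R$ therefore belongs to $\T_P$. Maximality and \eqref{eq:nested} give
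\[
 \rho b_P<\av{K_Ru_j}_R\le\Gamma\av{K_{\widehat R}u_j}_{\widehat R}\le\Gamma\rho b_P.
\]
As $P$ is determined by $R$, this confines $\rho$ to an interval of the form $[\rho_0/\Gamma,\rho_0)$, with $\rho_0$ depending only on $R$ and $j$. Hence
\begin{equation}\label{eq:single}
 \omega_{R,j}(y)\le(2\theta_j)^{q-1}\log\Gamma.
\end{equation}

A combination of nonnegative numbers whose coefficients lie in $[0,1]$ and add up to at most $m$ is bounded by the sum of the $m$ largest numbers. By \eqref{eq:total} and \eqref{eq:single}, the sum over $R$ in \eqref{eq:I} is thus at most $(2\theta_j)^{q-1}\log\Gamma\cdot\K_m^\T g(y)$. Finally, $\sum_ju_j(y)\theta_j^{q-1}=F(y)$. We conclude that
\[
 I\le2d^{1-q}\log\Gamma\int F\,\K_m^\T g,
\]
which proves \eqref{eq:bilinear}.
\end{proof}

\subsection{The random sparse families}
\begin{proof}[Proof of Lemma~\ref{lem:list}]
Number the $2^n$ dyadic children of every cube. Given $\mathcal B\subseteq\T_P$ and a word $\nu\in\{1,\dots,2^n\}^r$, define generations as follows. The first generation consists of the maximal cubes of $\mathcal B$. Generation $i+1$ consists of the maximal members of $\mathcal B$ among those contained in child number $\nu_i$ of a cube of generation $i$. Let $\mathcal R(\mathcal B,\nu)$ be the union of the first $r$ generations. Removing child number $\nu_i$ from each cube of generation $i$ leaves disjoint sets, so this family is sparse. For each point $y$, some word makes $\mathcal R(\mathcal B,\nu)$ contain the $r$ largest cubes of $\mathcal B$ that contain $y$, or all of them if there are fewer. Indeed, at each step one chooses the child containing $y$.

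Let $\mathcal Z$ be a $1/(\Gamma_1r)$-net in the unit sphere of the complex $d\times d$ matrices, with at most $(1+2\Gamma_1r)^{2d^2}$ elements. For $Z_0\in\mathcal Z$ and integers $0\le k\le\Gamma_1r+1$, put
\[
 \mathcal B(Z_0,k)=\{R\in\T_P:\|Y_RZ_0\|\ge k/r\}.
\]
Our list consists of all families $\mathcal R(\mathcal B(Z_0,k),\nu)$. Its length is at most
\[
 (1+2\Gamma_1r)^{2d^2}(\Gamma_1r+2)2^{nr}\le C_1^r
\]
for a suitable $C_1=C_1(n,d)$.

Now fix $y$ and $R_1,\dots,R_r$. Let $Z=V_PW(y)^{-1/p}/K_P(y)$. Then $\|Z\|=1$, and $x_R(y)=\|Y_RZ\|\,x_P(y)$ whenever $y\in R\in\T_P$. Choose $Z_0\in\mathcal Z$ within $1/(\Gamma_1r)$ of $Z$. The numbers $z_R=\|Y_RZ_0\|$ satisfy
\begin{equation}\label{eq:net}
 \big|z_R-\|Y_RZ\|\big|\le1/r.
\end{equation}
Let $k$ be the largest integer for which at least $r$ cubes of $\mathcal B(Z_0,k)$ contain $y$. Then $0\le k\le\Gamma_1r$. Let $\mathcal A_0$ consist of the $r$ largest such cubes. Let $\mathcal A_1$ consist of all cubes of $\mathcal B(Z_0,k+1)$ containing $y$; there are fewer than $r$ of them. Each of $\mathcal A_0$ and $\mathcal A_1$ lies in a family from the list.

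Every $R_i\notin\mathcal A_1$ has $z_{R_i}<(k+1)/r$, while $\sum_{R\in\mathcal A_0}z_R\ge k$. Hence, for one choice of $\mathcal A\in\{\mathcal A_0,\mathcal A_1\}$,
\[
 \sum_{i=1}^rz_{R_i}\le\sum_{R\in\mathcal A_1}z_R+k+1\le2\sum_{R\in\mathcal A}z_R+1.
\]
Both outer sums have at most $r$ terms, so \eqref{eq:net} gives
\[
 \sum_{i=1}^r\|Y_{R_i}Z\|\le2\sum_{R\in\mathcal A}\|Y_RZ\|+4.
\]
Multiplying by $x_P(y)$ proves \eqref{eq:list}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $\Spar$ from Lemma~\ref{lem:stop}. Independently for each $P\in\Spar$ and $1\le j\le N$, choose a random family $\mathcal R_{P,j}$ as follows. With probability $2^{-r}$, for $1\le r\le m$, take a uniformly chosen member of the list for $(P,r)$ in Lemma~\ref{lem:list}. With the remaining probability, take the empty family. Put
\[
 \mathcal R_j=\Spar\cup\bigcup_{P\in\Spar}\mathcal R_{P,j},\qquad\Sigma_j=\sum_{R\in\mathcal R_j}x_R.
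\]

\emph{Packing.}
Let $Q\in\T_{P_0}$. A subcube of $Q$ in $\T$ belongs either to $\T_{P_0}$ or to some $\T_P$ with $P\subseteq Q$. Since all the families involved are sparse, every outcome satisfies
\[
 \sum_{R\in\mathcal R_j,\ R\subseteq Q}|R|\le2|Q|+3\sum_{P\in\Spar,\ P\subseteq Q}|P|\le8|Q|.
\]
Given numbers $c_R\ge0$, apply this to the maximal cubes with $c_R>\lambda$ and integrate in $\lambda$. The result is
\begin{equation}\label{eq:Carleson}
 \sum_{R\in\mathcal R_j}|R|c_R\le8\int\max_{R\in\T}c_R\one_R.
\end{equation}

\emph{Probability of success.}
Fix $y$ and a set of at most $m$ cubes that realizes $\K_m^\T g(y)$. Let $r_P$ of these cubes belong to $\T_P$, so that $\sum_Pr_P\le m$. If $r_P\ge1$, then $\mathcal R_{P,j}$ satisfies \eqref{eq:list} for these $r_P$ cubes with probability at least $(2C_1)^{-r_P}$. By independence, this happens for all such $P$ at once with probability at least $(2C_1)^{-m}=1/N$. In that event, summing \eqref{eq:list} over $P$ gives $\K_m^\T g(y)\le6\Sigma_j(y)$.

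The $N$ trials are independent, and $1-(1-1/N)^N\ge1/2$. Therefore
\[
 \K_m^\T g(y)\le12\,\mathbb E\max_j\Sigma_j(y)\qquad\text{for every }y.
\]

\emph{The partition.}
The probability space is finite. Integrating against $F$, we find an outcome for which $\int F\,\K_m^\T g\le12\int F\max_j\Sigma_j$. Let $D_j$ be the set where $j$ is the first index attaining this maximum. By \eqref{eq:Carleson},
\[
 \int F\max_j\Sigma_j=\sum_j\sum_{R\in\mathcal R_j}|R|\av g_R\av{K_RF\one_{D_j}}_R\le8\sum_j\int M^\D g\;T^\T(F\one_{D_j}).
\]
This proves \eqref{eq:converse}.
\end{proof}

\subsection{The scalar weights}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
All the functions depend only on $x_1$, so their cube averages are interval averages. Constants in this proof depend only on $p$.

\emph{A distribution estimate.}
For a bounded interval $J$, let $S=\sup_J\phi$. We claim that
\begin{equation}\label{eq:distribution}
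 |\{z\in J:\phi(z)<\lambda S\}|\le6\lambda|J|,\qquad0<\lambda\le1.
\end{equation}
If $|J|\ge1$, then $S=1/2$, and periodicity bounds the measure by $2\lambda|J|$. If $|J|<1$, then $J$ splits into at most three intervals on which $\phi$ has slope $\pm1$. The measure is then at most $3\lambda S$, which suffices when $S\le2|J|$. When $S>2|J|$, we have $\phi>S/2$ on $J$, and \eqref{eq:distribution} is trivial.

Call $J$ \emph{far} if $\dist(J,0)\ge|J|$, and \emph{near} otherwise. On a far interval, $|z|$ varies by a factor of at most $2$. By a change of variables, \eqref{eq:distribution} then holds for $\psi(z)=\phi(\log_2|z|)$, with $12$ in place of $6$.

Let $f=\phi$ with $J$ arbitrary, or $f=\psi$ with $J$ far. Put $S=\sup_Jf$ and $\beta=(1-\gamma)/(p-1)$. Integrating the distribution estimate, and also using it at $\lambda=1/24$, we get
\begin{equation}\label{eq:moments}
 \av{f^{\gamma-1}}_J\le12\gamma^{-1}S^{\gamma-1},\qquad\tfrac12\,24^{-\beta}S^\beta\le\av{f^\beta}_J\le S^\beta.
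\end{equation}

\emph{The weight $v$.}
By \eqref{eq:moments}, $[v]_{A_p}\le12/\gamma$. The dual weight $\phi^\beta$ is bounded on each cube by a constant times its average, so its $A_\infty$ characteristic is bounded. The assertion about cubes of integer side follows from $\int_0^1\phi^{\gamma-1}=2^{1-\gamma}/\gamma$.

\emph{The weight $w$.}
Write $\sigma=\sigma_0\psi^\beta$, where $\sigma_0(z)=|z|^{\varepsilon-1}$. On far intervals the power factors are comparable to constants. The argument for $v$ then bounds the local $A_p$ quantity by $C/\gamma$ and the local $A_\infty$ quantity by $C$.

On an interval $I=\pm(c,2c)$, the function $\log_2|z|$ runs through one period of $\phi$. Hence
\begin{equation}\label{eq:annulus}
 w(I)\eqsim\gamma^{-1}c^{1+(p-1)(1-\varepsilon)},\qquad\sigma(I)\eqsim\sigma_0(I).
\end{equation}
Summing over $c=2^{-k}L$, $k\ge1$, proves \eqref{eq:waverages}.

Now let $J$ be near. Then $J\subseteq(-2|J|,2|J|)$, and \eqref{eq:annulus} gives
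\[
 \av w_J\lesssim\gamma^{-1}|J|^{(p-1)(1-\varepsilon)},\qquad\av\sigma_J\le\av{\sigma_0}_J\lesssim\varepsilon^{-1}|J|^{\varepsilon-1}.
\]
This proves the bound for $[w]_{A_p}$. The estimate for $\av{\sigma_0}_J$, together with the bounded variation of $\log\sigma_0$ on far intervals, also gives $M\sigma_0\lesssim\varepsilon^{-1}\sigma_0$.

Finally, up to a null set, a near interval $J$ is covered with overlap at most two by intervals $\pm(c,2c)\subseteq J$. Thus $\sigma_0(J)\lesssim\sigma(J)$ by \eqref{eq:annulus}. For a cube $Q$ whose first side is $J$,
\[
 \int_QM(\sigma\one_Q)\le\int_QM\sigma_0\lesssim\varepsilon^{-1}\sigma_0(Q)\lesssim\varepsilon^{-1}\sigma(Q).
\]
This proves the bound for $[\sigma]_{A_\infty}$.
\end{proof}

\end{document}
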